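# Inference for Extremal Conditional Quantile Models with Clustered Extremes, Uniformly in the Quantile Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme value inference for quantile regression was developed by Chernozhukov and Fernández-Val (2011) for data whose extremes do not cluster and for quantiles of fixed order. We remove both restrictions. We derive the limit law of extremal regression quantiles under clustering, for every extreme value index. We then construct one subsampling interval that is valid uniformly over extreme, intermediate and central quantiles, with no non-lattice condition on the regressors. We also settle the conjecture of those authors that their own method survives clustering. It does whenever the self-normalized statistic keeps its rate and has a proper limit law. Rates and limit laws for the regression quantiles alone are not enough: for overlapping heavy-tailed returns the coverage of their interval tends to zero.

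## 1. Introduction and Motivation

Quantile regression (QR) in the tails is used to measure conditional value-at-risk, production frontiers and the determinants of very low birthweights. When the quantile index $\tau$ is of order $1/T$, where $T$ is the sample size, the QR estimator is not asymptotically normal. Chernozhukov and Fernández-Val (2011), henceforth CF, showed how to do inference in this case. They divide the estimation error by a spacing of regression quantiles, and they estimate the law of the resulting self-normalized (SN-QR) statistic by a specially recentered form of subsampling.

Their theory leaves two gaps. First, it requires extreme events to occur one at a time. Financial losses tend to come in runs, and in overlapping multi-period returns they do so by construction. CF conjectured that their method remains valid as long as the QR statistics keep their rates of convergence and have limit laws. Second, the theory assumes that $\tau T$ converges to a finite constant. A user has one $\tau$ and one $T$, and would like a guarantee that does not depend on which sequence they are thought to belong to.

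This paper makes three contributions.

1. We obtain the limit law of extreme order regression quantiles when extremes cluster (Theorem 1). The result allows polynomial mixing, any extreme value (EV) index including zero, and any nondegenerate bounded design. It needs no density.
2. We give a single interval that is valid uniformly over $k_0/T\le\tau\le\bar\tau$, for any $k_0>0$ (Theorem 3). It differs from the CF interval in its normalizer, its rule for breaking ties, and the quantile index used in subsamples.
3. We prove the CF conjecture when its hypotheses include the SN-QR statistic (Theorem 4). We disprove it when they concern only the QR estimators (Theorem 5).

Section 2 states the conditions, defines the statistics and discusses related work. Section 3 gives the limit laws. Section 4 treats critical values and inference. Section 5 gives the counterexamples. Proofs are in the Appendix.

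## 2. The Set Up and Overview of Results

### 2.1. Some Basics

We observe $(Y_t,X_t)$, $t=1,\dots,T$, where $X_t\in\mathbb R^d$ has first coordinate one. Let $Q_Y(\tau|x)$ be the conditional quantile function. We write $Y_t=Q_Y(U_t|X_t)$, where the rank $U_t$ is uniform on $(0,1)$ and independent of $X_t$. If the conditional distribution is continuous, then $U_t=F_Y(Y_t|X_t)$. Put $W_t=(U_t,X_t)$, $\mu=E[X]$ and $\Omega=E[XX']$.

In a sample of size $n$, a sequence of indices $\tau$ has *extreme order* if $n\tau\to k\in(0,\infty)$. It has *intermediate order* if $\tau\to0$ and $n\tau\to\infty$, and *central order* if $\tau$ has a positive limit. We treat the lower tail. For $\xi\in\mathbb R$ define
$$h(u)=(1-u^{-\xi})/\xi,\qquad u>0,$$
with $h(u)=\ln u$ when $\xi=0$. The letter $C$ denotes a generic constant.

### 2.2. The Tail Model and Sampling Conditions

**A1.** The support $\mathbf X$ of $X$ is compact and $\Omega$ is positive definite. For some $\eta\in(0,1)$, $Q_Y(\tau|x)=x'\beta(\tau)$ for all $\tau\in(0,\eta]$ and $x\in\mathbf X$.

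**A2.** There are $\xi\in\mathbb R$, a positive function $a$, and a vector $\gamma$ with $\mu'\gamma=1$ and $\min_{\mathbf X}x'\gamma>0$, such that for every $u>0$
$$\{\beta(u\tau)-\beta(\tau)\}/a(\tau)\to h(u)\gamma\quad\text{as }\tau\downarrow0 .$$

By monotonicity of $x'\beta(\cdot)$, this convergence is locally uniform in $u$.

**A3.** The sequence $\{W_t\}$ is stationary, with strong mixing coefficients $\kappa_j=O(j^{-\omega})$ for some $\omega>2$.

Let $p_j(\tau)=P(U_0\le\tau,U_j\le\tau)$. Let $E=[0,\infty)\times\mathbf X$, and let $\bar E$ be its one-point compactification.

**A4.** $\displaystyle\lim_{L\to\infty}\limsup_{\tau\downarrow0}\ \tau^{-1}\sum_{j>L}\min\{p_j(\tau),\kappa_j\}=0$.

**A5.** For each $L$, the conditional law of $(U_t/\tau,X_t)_{0\le t\le L}$ given $U_0\le\tau$ converges weakly in $\bar E^{L+1}$ as $\tau\downarrow0$.

Condition A4 allows clusters but keeps them short. Every finitely dependent stationary sequence satisfies A3 and A4. Condition A5 says that the shape of a cluster stabilizes far in the tail. These are versions of the standard conditions of time series extreme value theory (Basrak and Segers, 2009; Kulik and Soulier, 2020).

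Conditions A1–A5 are weaker than conditions C1, C3 and C4 of CF. In their notation, C1 gives A2 with $a=-\xi Q_U$. Their non-clustering bound, in the unconditional form used in their proof, gives $p_j(\tau)\le C\tau^2$ for all $j\ge1$. Together with A3 this implies A4. It also implies A5, with all coordinates $t\ge1$ equal to the point at infinity.

The last condition corresponds to their C2. We use it only when $n\tau\to\infty$.

**A6.** The function $\beta(\cdot)$ has a continuous derivative $\dot\beta$ on $(0,\eta]$, and $x'\dot\beta(\tau)>0$ on $\mathbf X$. The function $\mu'\dot\beta$ is regularly varying at zero with index $-\xi-1$. Moreover $\gamma(\tau):=\dot\beta(\tau)/\mu'\dot\beta(\tau)\to\gamma=:\gamma(0)$ as $\tau\downarrow 0$.

Under A6 we take $a(\tau)=\tau\mu'\dot\beta(\tau)$.

### 2.3. The Statistics

The parameter of interest is $\psi'\beta(\tau)$, with $\psi\ne0$. Fix $m>1$, $k_0>0$, an integer $G\ge1$, and a *tilt* $v$ in
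$$\mathcal V=\{v\in\mathbb R^d:\ |x'v|\le k_0/2\text{ for all }x\in\mathbf X\}.$$
Let $\rho_p(e)=pe+(-e)_+$ be the check function. Cut a sample of size $n$ into $G$ consecutive sections $I_1,\dots,I_G$ whose sizes differ by at most one. For $\tau\ge k_0/n$ define
$$\hat\beta_n(\tau)\in\arg\min_\beta\sum_{t=1}^n\rho_{\tau+X_t'v/n}(Y_t-X_t'\beta),\qquad
\hat\beta_{n,g}(m\tau)\in\arg\min_\beta\sum_{t\in I_g}\rho_{m\tau+X_t'v/n}(Y_t-X_t'\beta).$$
Any fixed measurable rule may choose among minimizers. Let $\tilde X_n$ be the mean of $X_1,\dots,X_n$ with weights proportional to $m\tau+X_t'v/n$. The normalizer and the SN-QR statistic are
$$D_n(\tau)=\frac1G\sum_{g=1}^G\big|\tilde X_n'\{\hat\beta_{n,g}(m\tau)-\hat\beta_n(\tau)\}\big|,\qquad
Z_n(\tau)=\frac{\sqrt{n\tau}\;\psi'\{\hat\beta_n(\tau)-\beta(\tau)\}}{D_n(\tau)}.$$
A ratio with denominator $D_n=0$ is set to zero.

With $v=0$ and $G=1$ we have the estimator of Koenker and Bassett (1978) and the CF statistic. The tilt moves the quantile index by $O(1/n)$ and serves to break ties. The sections prevent a single cluster from determining the whole normalizer.

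### 2.4. Overview and Discussion of Results

Three problems arise under clustering. The limit criterion may have several minimizers. The limit spacing may vanish, because both regression quantiles can be fitted to one cluster. The limit ratio may have atoms, because the scale of a cluster can cancel. A generic tilt solves the first problem. Taking $G>d$ solves the second and confines the third to the point zero. The reason is that a hyperplane meets at most $d$ clusters. Some section therefore does not touch the full-sample fit, and the random scale of that section moves the denominator but not the numerator.

The closest work is Chernozhukov (2005) and CF, reviewed in Chernozhukov, Fernández-Val and Kaji (2016). Chernozhukov's limit theory includes tail-equivalent models with $\xi=0$, but it excludes clustering and assumes a unique limit minimizer. T. Zhang (2021) and Zhang, Wu and Gao (2026) allow tail dependence in QR at intermediate orders. Theorem 2 below is a counterpart of their results under mixing. For independent data, Y. Zhang (2018) studies quantile treatment effects at both intermediate and extreme orders, including inference that is robust to the order. Sasaki and Wang (2022), Kurisu and Otsu (2023), and Daouia, Stupfler and Usseglio-Carleve (2023) study nonparametric conditional quantiles. Bertail et al. (2004) and Doukhan, Prohl and Robert (2011) subsample extremes without regressors. To our knowledge, none of these covers extreme order QR with clustered extremes.

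Several of our tools are borrowed. Self-normalization by spacings and recentering at an intermediate quantile come from CF. Poisson cluster limits go back to Hsing, Hüsler and Leadbetter (1988) and Davis and Hsing (1995). Normalization by sections is in the spirit of Ibragimov and Müller (2010). Parzen, Wei and Ying (1994) perturb the QR criterion linearly, for a different purpose. The subsequence approach to uniformity is that of Andrews and Guggenberger (2010).

## 3. Limit Laws

### 3.1. Extreme Orders

Lemma 2 in the Appendix shows that A3–A5 determine a number $\theta\in(0,1]$, the extremal index of the ranks. They also determine the law of a random *cluster shape* $\{(q_j,x_j)\}_j\subset E$ with $\min_jq_j=1$. For $g=1,\dots,G$ let
$$N_g=\sum_{i\ge1}\sum_j\delta_{(G\Gamma_{gi}q_{gij}/(\theta k),\ x_{gij})},\qquad N_0=N_1+\dots+N_G .\tag{1}$$
Here $\Gamma_{g1}<\Gamma_{g2}<\cdots$ are unit-rate Poisson arrivals, the shapes are i.i.d., and all these objects are independent. Under the CF conditions, $\theta=1$ and each cluster is a single point.

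Put $c_0=k\mu+\Omega v$, and put $c_g=(mk\mu+\Omega v)/G$ for $g\ge1$. Define
$$\Lambda_g(z)=-c_g'z+\int\{x'z-x'\gamma\,h(u)\}_+\,dN_g(u,x),\qquad g=0,\dots,G.$$
Call $v$ *admissible* for $k$ if each $\Lambda_g$ almost surely has a unique minimizer $\hat z_g$. In that case set $\tilde\mu=(mk\mu+\Omega v)/(mk+\mu'v)$ and
$$D_\infty=\frac1G\sum_{g=1}^G|\tilde\mu'(\hat z_g-\hat z_0)|,\qquad Z_\infty=\frac{\sqrt k\,\psi'\hat z_0}{D_\infty}.$$

**Theorem 1 (Extreme Value Laws under Clustering).** *Suppose A1–A5 hold and $n\tau\to k\in[k_0,\infty)$. Then Lebesgue-almost every $v\in\mathcal V$ is admissible for $k$. For every admissible $v$ the following hold.*

1. *$\big(\hat\beta_n(\tau)-\beta(\tau),\,D_n(\tau)\big)/a(\tau)\to_d(\hat z_0,D_\infty)$. Hence $Z_n(\tau)\to_dZ_\infty$ whenever $D_\infty>0$ a.s.*
2. *If $G>d$, then $D_\infty>0$ a.s., and $Z_\infty$ has no atom except possibly at zero.*
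3. *Let $G\geq1$ and $D_\infty>0$ a.s. If $\psi'\gamma\ne0$, then $Z_\infty$ has no atom at all. If $\xi\le0$ and the clusters are single points, it has no atom at zero.*

**Comment 3.1.** Theorem 1 of CF corresponds to $G=1$, $v=0$ and one-point clusters. They use a non-lattice condition and the restriction $k(m-1)>d$ to obtain uniqueness and $D_\infty>0$. With a generic tilt and $G>d$ we need neither.

**Comment 3.2.** An atom at zero can occur. Let $Y_t=\min(e_t,e_{t-1})$, with $e_t$ i.i.d. and continuous. Let $X_t=(1,\pm1)'$, with independent fair signs, and take $v=0$ and $k<2$. The fit passes through the minimum of each of the two groups. With probability tending to $1/2$, the two dates of the overall minimum lie in different groups. The estimated slope then equals its true value, zero, exactly.

### 3.2. Intermediate and Central Orders

Let $s_t(\tau)=(\tau-1\{U_t\le\tau\})X_t$, and define
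$$\Sigma(\tau)=\frac1\tau\sum_{j\in\mathbb Z}E[s_0(\tau)s_j(\tau)'],\qquad H(\tau)=E\Big[\frac{XX'}{X'\gamma(\tau)}\Big],\qquad
\pi(\tau)=\frac{\mu'\{\beta(m\tau)-\beta(\tau)\}}{a(\tau)}.$$

**Theorem 2 (Normal Laws).** *Suppose A1–A6 hold. Then*
$$\sigma^2(\tau)=\psi'H(\tau)^{-1}\Sigma(\tau)H(\tau)^{-1}\psi/\pi(\tau)^2$$
*extends continuously to $\tau=0$, and $\sigma(0)>0$ if $\psi'\gamma\neq0$. Let $n\tau\to\infty$ and $\tau\to\tau_\infty\in[0,\eta/m)$. Then for every $G$ and $v\in\mathcal V$,*
$$\hat\beta_n(\tau)-\beta(\tau)=O_p\big(a(\tau)/\sqrt{n\tau}\big),\qquad D_n(\tau)/a(\tau)\to_p\pi(\tau_\infty)>0,\qquad Z_n(\tau)\to_dN(0,\sigma^2(\tau_\infty)).$$

Thus the tilt and the sections have no first-order cost when $n\tau\to\infty$.

## 4. Estimation of Critical Values and Inference

### 4.1. One Interval for All Orders

Choose a subsample size $b$, and use the subsample index
$$\tau_b=\max\{\tau,\ \min(\tau T/b,\ b^{-1/2})\}.\tag{2}$$
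For extreme orders this is eventually the CF choice $\tau T/b$. For central orders it is eventually $\tau$. For intermediate orders it is intermediate in the subsample.

On each block $\{i,\dots,i+b-1\}$, $i=1,\dots,T-b+1$, compute the statistics $\hat\beta_b^{(i)}$ and $D_b^{(i)}$ of Section 2.3, with $n=b$ and the same $v$. Put
$$\hat Z_i=\sqrt{b\tau_b}\;\psi'\{\hat\beta_b^{(i)}(\tau_b)-\hat\beta_T(\tau_b)\}/D_b^{(i)}(\tau_b).$$
Let $\hat F$ be the empirical distribution function of the $\hat Z_i$, and let $\hat c_p$ be its $p$-quantile. Write $S_T=D_T(\tau)/\sqrt{\tau T}$. For $\delta\ge0$ define
$$CI_\delta(\tau)=\big[\psi'\hat\beta_T(\tau)-(\hat c_{1-\alpha/2}+\delta)S_T,\ \ \psi'\hat\beta_T(\tau)-(\hat c_{\alpha/2}-\delta)S_T\big].$$

We also consider a smoothed interval $CI^*_\delta(\tau)$, for $\delta>0$. It is $CI_0(\tau)$ with $\hat c_p$ replaced by $\hat c_p^*-\delta\zeta$. Here $\hat c_p^*$ is the $p$-quantile of $\hat F$ convolved with $N(0,\delta^2)$, and $\zeta$ is an independent standard normal variable.

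**Theorem 3 (Uniformly Valid Inference).** *Suppose A1–A6 hold, $G>d$, $b\to\infty$ and $b/T\to0$. Draw $v$ once, independently of the data, from a fixed density on $\mathcal V$. Let $\mathcal T_T=[k_0/T,\bar\tau]$, where $m\bar\tau<\eta$.*

1. *For every $\delta>0$,*
$$\liminf_{T\to\infty}\inf_{\tau\in\mathcal T_T}P\{\psi'\beta(\tau)\in CI_\delta(\tau)\}\ge1-\alpha,\qquad
\sup_{\tau\in\mathcal T_T}\big|P\{\psi'\beta(\tau)\in CI^*_\delta(\tau)\}-(1-\alpha)\big|\to0 .$$
2. *Suppose that $\sigma>0$ on $[0,\bar\tau]$, and that for each $k\ge k_0$ we have $P(Z_\infty=0)=0$ for almost every $v$. Then, uniformly in $\tau\in\mathcal T_T$,*
$$P\{\psi'\beta(\tau)\in CI_0(\tau)\}\to1-\alpha,\qquad P\{\psi'\hat\beta_T(\tau)-\hat c_{1/2}S_T\le\psi'\beta(\tau)\}\to1/2 .$$
*If $\psi'\gamma\ne0$, both suppositions hold for all sufficiently small $\bar\tau$.*
3. *Along every sequence $\tau\in\mathcal T_T$, these intervals have length $O_p(a(\tau)/\sqrt{\tau T})$.*

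*Without A6, and without the supposition on $\sigma$, the same conclusions hold for $\mathcal T_T=[k_0/T,K/T]$, for any fixed $K$.*

**Comment 4.1.** The procedure estimates none of $\xi$, $\gamma$, $a(\cdot)$, $\theta$, the cluster law or the long-run variance. The case $\psi'\gamma\ne0$ includes every conditional quantile $x'\beta(\tau)$ with $x\in\mathbf X$, and hence conditional value-at-risk. The constant $\delta$ is needed only to deal with a possible atom at zero.

**Comment 4.2.** The theorem concerns coverage at each $\tau$ for a fixed data generating process. It does not give a simultaneous band. We retain bounded regressors, we do not treat $\tau T\to0$, and we do not study the finite-sample choice of $b$ and $G$.

### 4.2. The Original Procedure

The next result applies to the unmodified CF method. It places no restriction on clustering, on the mixing rate or on densities. Set $\kappa_0=1$.

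**Theorem 4 (The CF Conjecture).** *Let $v=0$, $G=1$ and $\tau T\to k\in(k_0,\infty)$. Suppose A1 and A2 hold and $\{W_t\}$ is stationary and strongly mixing. Suppose that, along every sequence with $n\tau_n\to k$, we have $a(\tau_n)/D_n(\tau_n)=O_p(1)$ and $Z_n(\tau_n)$ converges in law to a real random variable with distribution function $F$. Let $b\to\infty$ and*
$$\frac{b^2}{T}\sum_{j=0}^T\min(1/b,\kappa_j)\to0 .\tag{3}$$
*Then $\hat F(x)\to_pF(x)$ at every continuity point of $F$. If $F$ is continuous, the coverage of $CI_0(\tau)$ tends to $1-\alpha$. Under A3 and A4, condition (3) can be replaced by $b/T\to0$.*

**Comment 4.3.** At any mixing rate, (3) holds if $b$ grows slowly enough. Under geometric mixing it holds if $b\ln b/T\to0$. Under A1–A5, Theorem 1 verifies the hypotheses on $Z_n$ and $D_n$ whenever $v=0$ is admissible and $D_\infty>0$ a.s.

## 5. When Extremal Subsampling Fails

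We now show that the change of normalizer is needed, and that A5 cannot simply be dropped. In both examples $X_t=1$, $v=0$, $\tau=k/T$, $b\to\infty$ and $b/T\to0$.

**Theorem 5 (Two Counterexamples).**

1. *Let $Y_t=e_t+\dots+e_{t-q+1}$, with $e_t$ i.i.d. standard Cauchy. Let $k$ and $mk$ be non-integers with $k(m-1)>1$ and $mk<q$. Then A1–A6 hold, and the QR estimators at $\tau$ and $m\tau$ have continuous limit laws at the usual rate. Yet the coverage of the CF interval, which is $CI_0$ with $G=1$, tends to zero.*
2. *Let $k\in(0,1)$. For every sequence $b$ there is a 1-dependent process satisfying A1–A4 and A6, and a subsequence of sample sizes, along which*
$$P\{\hat\beta_T(\tau)\le\beta(\tau)\}\to1-e^{-k/2},\qquad
\frac1{T-b+1}\sum_i1\{\hat\beta_b^{(i)}(\tau_b)\le\hat\beta_T(\tau_b)\}\to_p1-e^{-k}.$$

CF recommend $mk=k+d+5$. With that choice, part 1 applies to overlapping ten-day returns for every non-integer $k<4$. Theorem 3 covers the same process with $G=2$. In part 2, subsampling misestimates even the probability of a negative error, so no positive normalizer can repair it.

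## Appendix A. Dependence Bounds and the Cluster Process

We use two standard mixing inequalities (Bradley, 2007). Bounded real variables $A$ and $B$ separated by $j$ periods satisfy $|\mathrm{Cov}(A,B)|\le4\|A\|_\infty\|B\|_\infty\kappa_j$. If $J$ complex variables of modulus at most one depend on successive blocks separated by $\ell$ periods, then the mean of their product is within $16J\kappa_\ell$ of the product of their means.

Fix $1/(1+\omega)<\epsilon_1<\epsilon_2<1/3$. We cut a stretch of data into alternating long blocks of length $r=\lfloor n^{\epsilon_2}\rfloor$ and short blocks of length $\ell=\lfloor n^{\epsilon_1}\rfloor$, plus a remainder. Then $\ell/r\to0$ and $(n/r)\kappa_\ell\to0$. So the long blocks may be treated as independent in Laplace and characteristic functions.

**Lemma 1.** *Assume A3 and A4, and let*
$$\Delta_L=\sup_{0<\tau\le1}\ \tau^{-1}\sum_{j>L}\min\{p_j(\tau)+\tau^2,\kappa_j\}.$$
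*Then $\Delta_0<\infty$ and $\Delta_L\to0$. If $|f|,|\tilde f|\le\tau+1\{U\le\tau\}$, then*
$$\sum_{|j|>L}|\mathrm{Cov}(f(W_0),\tilde f(W_j))|\le32\tau\Delta_L,\qquad\sum_{L<j\le r}p_j(\tau)\le\tau(r\tau+\Delta_L).\tag{4}$$

*Proof.* By A3, $\sum_j\min(\tau^2,\kappa_j)=O(\tau^{2-2/\omega})=o(\tau)$. Given $\varepsilon>0$, A4 therefore provides $L_1$ and $\tau_1$ such that the expression under the supremum is below $\varepsilon$ for $L\ge L_1$ and $\tau<\tau_1$. For $\tau\ge\tau_1$ it is at most $\tau_1^{-1}\sum_{j>L}\kappa_j$. Hence $\Delta_L\to0$, and $\Delta_0\le2L+\Delta_L<\infty$ for large $L$.

Each covariance in (4) is bounded both by $p_{|j|}+7\tau^2$ and by $16\kappa_{|j|}$. The second bound in (4) follows from $p_j\le\tau^2+\min(p_j,\kappa_j)$. ∎

We give a point $(u,x)$ the *height* $y=x'\gamma\,h(u)$. It is *below*, *on* or *above* a vector $z$ according as $y<x'z$, $y=x'z$ or $y>x'z$. Call a locally finite point measure on $E$ *rich* if it has no point with $u=0$, and every nonempty relatively open subset of $\mathbf X$ contains the $x$-coordinates of infinitely many of its points.

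**Lemma 2.** *Assume A1–A5 and $n\tau\to k\in(0,\infty)$. The processes $\hat N_g=\sum_{t\in I_g}\delta_{(U_t/\tau,X_t)}$ converge jointly in law, in the vague topology, to processes $N_g$ of the form (1). Almost surely each $N_g$ is rich, and no $z$ has points from $d+1$ distinct clusters of $N_0$ on it.*

*Proof.* **Step 1 (Laplace functionals).** Let $f\ge0$ be continuous on $E$ and vanish for $u\ge M$. Put $f_t=f(U_t/\tau,X_t)$. By A5 at level $M\tau$, and by monotonicity in $L$, the limit
$$\Psi(f)=\lim_{L\to\infty}\lim_{\tau\downarrow0}\tau^{-1}E\big[(1-e^{-f_0})e^{-f_1-\dots-f_L}\big]$$
exists. Replacing $\tau$ by $\lambda\tau$ shows that
$$\Psi(f(\cdot/\lambda,\cdot))=\lambda\Psi(f).\tag{5}$$

On a long block we have the identity
$$1-e^{-\sum_{t\le r}f_t}=\sum_{t\le r}(1-e^{-f_t})e^{-\sum_{t<s\le r}f_s}.$$
Replace the range $t<s\le r$ by $t<s\le t+L$. By (4), the expectation changes by at most $LM\tau+rM\tau(rM\tau+\Delta_L)$. Since $r\to\infty$ and $r\tau\to0$, it follows that $(r\tau)^{-1}E[1-e^{-\sum_{t\le r}f_t}]\to\Psi(f)$.

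With probability tending to one, no index outside the long blocks has $U_t\le M\tau$. Each section has $\sim n/(Gr)$ long blocks. For test functions $f^1,\dots,f^G$ we conclude that
$$E\exp\Big\{-\sum_g\hat N_g(f^g)\Big\}\to\exp\Big\{-\frac kG\sum_g\Psi(f^g)\Big\}.$$
The counts $\hat N_g([0,M]\times\mathbf X)$ have bounded second moments, by (4). So the processes are tight and converge to i.i.d. limits $N_g$. By uniform integrability, the limits have mean measure $(k/G)\,du\,dF_X$.

**Step 2 (Representation).** Step 1 applies to every $k>0$, so the limit is infinitely divisible. An infinitely divisible point process is the superposition of a Poisson process of nonzero point measures, whose intensity is unique (Kallenberg, 2017, Chapter 3). Thus $\Psi(f)=\int(1-e^{-\nu(f)})\,\Pi(d\nu)$, where $\int\nu\,\Pi(d\nu)=du\,dF_X$.

By (5) and uniqueness, dividing all $u$-coordinates by $\lambda$ maps $\Pi$ to $\lambda\Pi$. Let $s(\nu)>0$ be the smallest $u$-coordinate of $\nu$. Let the shape of $\nu$ be $\nu$ with its $u$-coordinates divided by $s(\nu)$. Then
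$$\Pi(s\le\lambda,\ \text{shape}\in A)=\lambda\,\Pi(s\le1,\ \text{shape}\in A).$$
This gives (1), with $\theta=\Pi(s\le1)\in(0,1]$.

**Step 3 (Richness and general position).** Given the mean measure, a shape has a point over any given nonempty open subset of $\mathbf X$ with positive probability. The shapes are i.i.d. and the topology has a countable base, so $N_g$ is rich.

By the multivariate Mecke equation (Last and Penrose, 2017, Chapter 4), $j$-tuples of points from distinct clusters of $N_0$ have mean measure $(k\,du\,dF_X)^{\otimes j}$. Any $d+1$ vectors $x_i$ satisfy a nontrivial relation $\sum\lambda_ix_i=0$. If the points lie on a common $z$, then $\sum\lambda_ix_i'\gamma\,h(u_i)=0$. For fixed $x_i$ this is a Lebesgue-null condition on the $u_i$. ∎

## Appendix B. The Limit Problem

Let $\nu$ be rich, with points $(u_i,x_i)$ and heights $y_i$. Let $c=E[w(X)X]$, where $w$ is bounded and $\inf_{\mathbf X}w>0$. Each $c_g$ has this form, because $k+x'v\ge k_0/2$. Define
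$$\Lambda(z)=-c'z+\sum_i(x_i'z-y_i)_+ ,$$
and let $\Lambda^M$ be the same function with the sum restricted to $u_i\le M$.

If $\xi>0$, let $\mathcal K=\{z:x'z\le x'\gamma/\xi\text{ on }\mathbf X\}$. Otherwise let $\mathcal K=\mathbb R^d$. Its interior $\mathcal K^\circ$ contains zero. A minimizer may lie on the boundary of $\mathcal K$ and need not interpolate $d$ points, so we do not rely on interpolation. For $\lambda>0$ put
$$\phi_\lambda(z)=\lambda^{-\xi}z+h(\lambda)\gamma=z+h(\lambda)(\gamma-\xi z),$$
and note that $\phi_\lambda^{-1}=\phi_{1/\lambda}$.

**Lemma 3.**

(a) *For some $M$ and $\varepsilon>0$, $\Lambda^M(z)\ge\varepsilon\|z\|-C$. The function $\Lambda$ attains its minimum, all minimizers lie in $\mathcal K$, and $\min\Lambda=\inf_{\mathcal K^\circ}\Lambda$.*

*Let $z$ be a minimizer.*

(b) *Only finitely many points are below $z$. If the $u_i$ are changed so that the measure stays rich and the same points are below, on and above $z$, then $z$ remains a minimizer.*

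(c) *$c'(\gamma-\xi z)>0$.*

(d) *Let $S$ be a set of points containing all those on or below $z$. If the $u$-coordinates of the points in $S$ are multiplied by $\lambda<1$, then $\phi_\lambda(z)$ minimizes the new criterion.*

*Proof.* (a) Consider $-c'e+\sum_{u_i\le M}(x_i'e)_+$ for a unit vector $e$. If $x'e>0$ somewhere on $\mathbf X$, this tends to infinity with $M$, by richness. Otherwise $c'e<0$, since $\Omega$ is positive definite. By monotonicity in $M$ and compactness, the expression is positive on the whole sphere for some $M$. This gives the lower bound.

The function $\Lambda=\sup_M\Lambda^M$ is convex, lower semicontinuous and coercive. On $\mathcal K^\circ$ only finitely many terms are locally nonzero, so $\Lambda$ is finite there. Outside $\mathcal K$ it is infinite, by richness and because $y_i<x_i'\gamma/\xi$. For $z\in\mathcal K$ and $0<t<1$, we have $tz\in\mathcal K^\circ$ and $\Lambda(tz)\le t\Lambda(z)+(1-t)\Lambda(0)$. This proves the last claim.

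(b) Lower the intercept of $z$ by $\varepsilon$. Optimality gives $\sum_i\min\{\varepsilon,(x_i'z-y_i)_+\}\le\varepsilon E[w(X)]$. Letting $\varepsilon\downarrow0$ shows that at most $E[w(X)]$ points are below $z$.

For $z+e\in\mathcal K^\circ$, the difference quotients of the terms of $\Lambda$ in direction $e$ are monotone in the step size, and they are summable at step one. So the directional derivative at $z$ is
$$-c'e+\sum_{i\text{ below}}x_i'e+\sum_{i\text{ on}}(x_i'e)_+ .$$
By (a), $z$ is a minimizer if and only if all these derivatives are nonnegative. The change of the $u_i$ leaves the criterion finite at $z$ and does not alter these derivatives.

(c) For $\xi=0$, use $c'\gamma>0$. For $\xi>0$, we have $x'(\gamma-\xi z)\ge0$ on $\mathbf X$. So the claim can fail only if $z=\gamma/\xi$. Then every point is below $z$, contradicting (b). For $\xi<0$, let $u_*=\min_iu_i$. No point is below $h(u_*)\gamma$, so
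$$-c'z\le\Lambda(z)\le\Lambda(h(u_*)\gamma)=-h(u_*)c'\gamma .$$
Since $h(u_*)>1/\xi$, this gives $\xi c'z<c'\gamma$.

(d) First multiply every $u_i$ by $\lambda$. Since $h(\lambda u)=\lambda^{-\xi}h(u)+h(\lambda)$, the new criterion at $\phi_\lambda(z')$ equals $\lambda^{-\xi}\Lambda(z')-h(\lambda)c'\gamma$, for every $z'$. So $\phi_\lambda(z)$ is a minimizer, and the points outside $S$ are above it. Returning those points to their original positions raises them further. Now apply (b). ∎

## Appendix C. Proof of Theorem 1

**Step 1 (Uniqueness).** Fix a rich $\nu$. The minimizers of $\Lambda$ form the subdifferential at $c$ of the convex conjugate of $z\mapsto\sum_i(x_i'z-y_i)_+$. By Lemma 3(a), this conjugate is finite at $c=c_g(v)$ for all $v\in\mathcal V$. A convex function is differentiable almost everywhere in the interior of its domain (Rockafellar, 1970, Theorems 23.5 and 25.5). The map $v\mapsto c_g(v)$ is affine and invertible. So the minimizer is unique for almost every $v$. By Fubini's theorem, almost every $v$ is admissible.

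**Step 2 (Convergence).** Put $\beta=\beta(\tau)+a(\tau)z$ and $y_t=\{Y_t-X_t'\beta(\tau)\}/a(\tau)$. Up to scale and an additive constant, each sample criterion is
$$\Lambda_n(z)=-c_n'z+\sum_t(X_t'z-y_t)_+ ,$$
where $c_n\to_pc_g$ by the law of large numbers. By Lemma 2 and Skorokhod's representation, we may assume that the point processes and the vectors $c_n$ converge almost surely.

Let $\Lambda_n^M$ retain the terms with $U_t\le M\tau$, where $M$ is not the $u$-coordinate of a limit point. These finitely many points converge, and by A2 so do their heights. Hence $\Lambda^M_n\to\Lambda^M_g$ locally uniformly. For the $M$ of Lemma 3(a), which may be enlarged, we also get $\Lambda_n^M(z)\ge\varepsilon\|z\|/2-C$ eventually.

Given $z\in\mathcal K^\circ$, choose $M$ with $x'z<x'\gamma\,h(M)$ on $\mathbf X$. If $U_t>M\tau$, then $y_t\ge X_t'\{\beta(M\tau)-\beta(\tau)\}/a(\tau)$, which exceeds $X_t'z$ for large $n$. Therefore $\Lambda_n(z)\to\Lambda_g(z)$ on $\mathcal K^\circ$.

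Since $\Lambda^M_n\le\Lambda_n$ and $\Lambda_n(0)$ is bounded, the minimizers of $\Lambda_n$ are bounded. Any limit point $z_*$ of them satisfies $\Lambda_g^M(z_*)\le\Lambda_g(z)$ for all $M$ and all $z\in\mathcal K^\circ$. By Lemma 3(a) and uniqueness, $z_*=\hat z_g$. This holds simultaneously for $g=0,\dots,G$, and $\tilde X_n\to_p\tilde\mu$. Part 1 follows.

**Step 3 (Part 2).** For $g,J\ge1$, let $A_{gJ}$ be the event that

- all $G+1$ minimizers are unique,
- no point of $N_g$ is on $\hat z_0$, and
- every point of $N_g$ on or below $\hat z_g$ belongs to the first $J$ clusters of $N_g$.

By Lemma 2, at most $d<G$ sections have a point on $\hat z_0$. By Lemmas 2 and 3(b), only finitely many clusters have a point on or below $\hat z_g$. So the union of the $A_{gJ}$ has probability one.

Fix $g$ and $J$. Condition on all shapes, on the other sections, on the ratios $\Gamma_{gi}/\Gamma_{gJ}$ for $i<J$, and on $\Gamma_{gi}$ for $i>J$. The one remaining variable, $s=\Gamma_{gJ}$, has a density. Changing $s$ multiplies the $u$-coordinates of the first $J$ clusters of $N_g$ by a common factor.

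Let $s<s'$ be two values at which $A_{gJ}$ occurs. Lemma 3(d) and uniqueness give $\hat z_g(s)=\phi_{s/s'}(\hat z_g(s'))$. Since $\tilde\mu$ is a positive multiple of $c_g$, Lemma 3(c) then gives
$$\tilde\mu'\hat z_g(s')-\tilde\mu'\hat z_g(s)=h(s'/s)\,\tilde\mu'\{\gamma-\xi\hat z_g(s)\}>0 .$$
This difference tends to zero as $s'\downarrow s$.

Now let $s'$ be close to $s$. The finitely many points of $N_g$ below $\hat z_0(s)$ stay below it. The other points of $N_g$ are above it and do not move down. By Lemma 3(b), $\hat z_0(s')=\hat z_0(s)$. The minimizers of the other sections do not change either. So exactly one term of $D_\infty$ changes, and
$$D_\infty(s')\ne D_\infty(s),\qquad\psi'\hat z_0(s')=\psi'\hat z_0(s).$$

Consider the set of $s$ at which $A_{gJ}$ occurs and $D_\infty=0$. Consider also, for a fixed $\varrho\ne0$, the set at which $A_{gJ}$ occurs and $\psi'\hat z_0=\varrho D_\infty$. Every point of either set is isolated from the right in that set. Both sets are therefore countable and have probability zero. This proves part 2.

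**Step 4 (Part 3).** Order the clusters of $N_0$, labelled by section, by their smallest $u$-coordinates. Let $A_J$ be the event that the minimizers are unique and that, for each $g=0,\dots,G$, all points of $N_g$ on or below $\hat z_g$ belong to the first $J$ of these clusters. The union of the $A_J$ has probability one. Condition as in Step 3, leaving free the common scale $s$ of these $J$ clusters.

Let $s<s'$ be two values at which $A_J$ occurs, and put $\lambda=s/s'$. By Lemma 3(d), every minimizer at $s$ is the image under $\phi_\lambda$ of the one at $s'$. So for any real $\varrho$,
$$(\psi'\hat z_0-\varrho D_\infty)(s)=\lambda^{-\xi}(\psi'\hat z_0-\varrho D_\infty)(s')+h(\lambda)\psi'\gamma .$$
If $\psi'\gamma\ne0$, the function $\psi'\hat z_0-\varrho D_\infty$ thus vanishes for at most one such $s$. Hence $Z_\infty$ has no atom.

If $\xi\le0$, then $\Lambda_0$ is locally piecewise linear. Its unique minimizer therefore has $d$ points on it with linearly independent $x_i$. Then $\psi'\hat z_0$ is a nontrivial linear combination of their heights, with coefficients that depend only on the $x_i$. For one-point clusters, the Mecke argument of Lemma 2 shows that almost surely no such combination is zero. ∎

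## Appendix D. Proof of Theorem 2

**Step 1 (The variance).** By (4), the series defining $\Sigma(\tau)$ converges uniformly in $\tau$. Each term is continuous for $\tau>0$. As $\tau\downarrow0$, the term with lag $j\ge0$ equals
$$E[X_0X_j'1\{U_j\le\tau\}\mid U_0\le\tau]+O(\tau).$$
This converges by A5, because $P(|U_j/\tau-1|<\varepsilon\mid U_0\le\tau)\le2\varepsilon$. Negative lags give the transposes. So $\Sigma$ extends continuously to zero. By A6 so do $H$ and $\pi$, with $\pi(0)=h(m)$.

Again by (4), for any vector $e$,
$$(r\tau)^{-1}\mathrm{Var}\Big(\sum_{t\le r}e's_t\Big)-e'\Sigma(\tau)e\to0\quad\text{as }r\to\infty,\text{ uniformly in }\tau.\tag{6}$$

Take $e=H(0)^{-1}\psi$. Since $H(0)\gamma=\mu$, we have $e'\mu=\psi'\gamma$. Let $B=\sum_{t\le r}e'X_t1\{U_t\le\tau\}$. By the Cauchy–Schwarz inequality,
$$E[B^2]\ge(EB)^2/P(\min_{t\le r}U_t\le\tau)\ge r\tau(\psi'\gamma)^2 .$$
Also $|B+\sum_{t\le r}e's_t|\le Cr\tau$. Letting $r\to\infty$ and $r\tau\to0$ in (6) gives $e'\Sigma(0)e\ge(\psi'\gamma)^2$. Thus $\sigma(0)>0$ if $\psi'\gamma\neq0$.

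**Step 2 (Central limit theorem).** Put $k=n\tau$ and $R_n=k^{-1/2}\sum_{t\le n}s_t$. We show that $R_n\to_dN(0,\Sigma(\tau_\infty))$.

By (4), a sum of the $s_t$ over any index set $I$ has variance at most $C|I|\tau$. So the indices outside the long blocks are negligible. In view of (6), it remains to check Lindeberg's condition for $V=\sum_{t\le r}e's_t$:
$$(r\tau)^{-1}E[V^21\{|V|>\varepsilon\sqrt k\}]\to0 .$$

Along indices with $\tau\ge n^{-1/3}$, we have $|V|\le Cr=o(\sqrt k)$, and the condition is trivial.

Along the remaining indices, $r\tau\to0$ and $|V|\le C(1+M)$, where $M=\sum_{t\le r}1\{U_t\le\tau\}$. For any fixed $L'$, the event $|V|>\varepsilon\sqrt k$ eventually implies $M>2L'+1$. On this last event, every exceedance has another at distance more than $L'$. Split the pairs counted by $M^2$ according to whether their distance exceeds $L$. Then (4) gives
$$E[M^21\{M>2L'+1\}]\le2r\tau(r\tau+\Delta_L)+(4L+2)\,r\tau(r\tau+\Delta_{L'}).$$
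Divide by $r\tau$, and let $n$, $L'$ and $L$ tend to infinity in that order.

**Step 3 (The estimator).** Put $\beta=\beta(\tau)+a(\tau)z/\sqrt k$, and define $y_t$ as in Appendix C. By the identity of Knight (1998), the criterion, centered at $z=0$ and divided by $a(\tau)$, equals
$$-R_n'z+O(k^{-1/2})+\sum_{t\le n}\int_0^{X_t'z/\sqrt k}(1\{y_t\le s\}-1\{y_t\le0\})\,ds .$$
The $O(k^{-1/2})$ term comes from the tilt.

By A6, uniformly on $\mathbf X$ as $u\to1$,
$$x'\{\beta(u\tau)-\beta(\tau)\}/a(\tau)\sim(u-1)\,x'\gamma(\tau_\infty).$$
Hence $P(y_t\le s\mid X_t=x)-\tau\sim\tau s/x'\gamma(\tau_\infty)$ for $|s|\le C/\sqrt k$. The last sum therefore has mean tending to $z'H(\tau_\infty)z/2$.

Its terms are bounded by $C/\sqrt k$ and vanish unless $|U_t-\tau|\le C\tau/\sqrt k$. By (4) at level $\min(2\tau,1)$, its variance is at most $C\{(2L+1)k^{-1/2}+\Delta_L\}$ for every $L$. So the variance tends to zero.

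A convex random function that equals $-R_n'z+z'Hz/2+o_p(1)$ at each $z$, with $R_n$ tight and $H$ positive definite, has minimizer $H^{-1}R_n+o_p(1)$ (Hjort and Pollard, 1993). Thus
$$\sqrt k\{\hat\beta_n(\tau)-\beta(\tau)\}/a(\tau)=H(\tau_\infty)^{-1}R_n+o_p(1).$$
The same argument in each section gives $\hat\beta_{n,g}(m\tau)-\beta(m\tau)=o_p(a(\tau))$. Also $\tilde X_n\to_p\mu$. Hence $D_n(\tau)/a(\tau)\to_p\pi(\tau_\infty)$, and the theorem follows. ∎

## Appendix E. Proof of Theorems 3 and 4

**Lemma 4 (Recentering).** *Assume A1, A2 and $b\tau_b\to k\in(0,\infty)$, with $b\to\infty$. Assume either stationarity, strong mixing and (3), or A3, A4 and $b/T\to0$. Then $\hat\beta_T(\tau_b)-\beta(\tau_b)=o_p(a(\tau_b))$.*

*Proof.* Put $\beta=\beta(\tau_b)+a(\tau_b)z$ and $y_t=\{Y_t-X_t'\beta(\tau_b)\}/a(\tau_b)$. In both cases $T\tau_b\to\infty$. The centered criterion, divided by $T\tau_ba(\tau_b)$, is
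$$-\{\mu+o_p(1)\}'z+\frac1{T\tau_b}\sum_{t\le T}\int_0^{X_t'z}1\{y_t\le s\}\,ds .$$

Restrict $z$ to a small fixed ball around zero. For large $T$ the integrals are then bounded and vanish when $U_t>2\tau_b$. The variance of the second term is at most $C(T\tau_b^2)^{-1}\sum_{j=0}^T\min(\tau_b,\kappa_j)$. Under A3 and A4 it is at most $C/(T\tau_b)$, by (4). In either case it tends to zero.

By A2 and monotonicity, $\tau_b^{-1}P(y_t\le s\mid X_t=x)\to h^{-1}(s/x'\gamma)$, boundedly. So on the ball the criterion converges in probability to
$$E\int_0^{X'z}\{h^{-1}(s/X'\gamma)-1\}\,ds .$$
This limit is zero at $z=0$ and positive elsewhere. By convexity the convergence is locally uniform, and the minimizer tends to zero in probability. ∎

**Lemma 5 (Subsampling).** *Fix $v$. Let $\{W_t\}$ be stationary and strongly mixing, and let $b/T\to0$. Suppose that $Z_T(\tau)$ and $Z_b(\tau_b)$ converge in law to the same proper distribution $F$. Suppose also that $a(\tau_b)/D_b(\tau_b)=O_p(1)$ and*
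$$w_T:=\sqrt{b\tau_b}\;\psi'\{\hat\beta_T(\tau_b)-\beta(\tau_b)\}/a(\tau_b)\to_p0 .$$
*Then $\hat F$ converges weakly to $F$ in probability. For $p\in(0,1)$ and $\delta>0$,*
$$\liminf P\{Z_T\le\hat c_p+\delta\}\ge p,\qquad\limsup P\{Z_T<\hat c_p-\delta\}\le p .$$
*If $F$ is continuous, both probabilities tend to $p$ when $\delta=0$.*

*Proof.* Let $Z_i$ be the statistic of block $i$ centered at $\beta(\tau_b)$. Let $\varphi$ be 1-Lipschitz and bounded by one. The average of the $\varphi(Z_i)$ has mean tending to $\int\varphi\,dF$. Its variance is at most $C(b+\sum_{j\le T}\kappa_j)/T\to0$.

On the event $|w_T|\le\varepsilon$, the averages of $\varphi(\hat Z_i)$ and $\varphi(Z_i)$ differ by at most the average of $\min\{2,\varepsilon a(\tau_b)/D_b^{(i)}\}$. By tightness, the limit superior of the mean of this bound tends to zero with $\varepsilon$. This proves the weak convergence.

Let $c=\inf\{x:F(x)\ge p\}$, and choose a continuity point $x\in(c-\delta,c)$ of $F$. Then $\hat c_p>x$ with probability tending to one, and $\liminf P(Z_T\le x+\delta)\ge F(c)\ge p$. The second inequality is symmetric. If $F$ is continuous, then with probability tending to one $\hat c_p$ lies between points where $F$ equals $p-\varepsilon$ and $p+\varepsilon$. This gives the last claim. ∎

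**Proof of Theorem 4.** Eventually $b\tau_b=\tau T$. The hypotheses then give the two limit laws and the tightness required in Lemma 5. Lemma 4 gives $w_T\to_p0$. When $D_T>0$, the interval covers exactly when $\hat c_{\alpha/2}\le Z_T\le\hat c_{1-\alpha/2}$. Apply Lemma 5. ∎

**Proof of Theorem 3.** It suffices to prove each claim along an arbitrary subsequence with $\tau\in\mathcal T_T$, $\tau T\to k\in[k_0,\infty]$ and $\tau\to\tau_\infty$. We verify the hypotheses of Lemma 5 for almost every $v$. Dominated convergence then removes the conditioning on $v$.

**Step 1 ($k<\infty$).** By (2), eventually $b\tau_b=\tau T$. Almost every $v$ is admissible for $k$. Theorem 1 applies at both sample sizes, with the same limit, and $D_\infty>0$ a.s. Lemma 4 gives $w_T\to_p0$. This case does not use A6.

**Step 2 ($k=\infty$).** By (2),
$$b\tau_b\ge\min(\tau T,\sqrt b)\to\infty,\qquad\tau\le\tau_b\le\max(\tau,b^{-1/2}).$$
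So $\tau_b\to\tau_\infty$, and Theorem 2 gives the limit $N(0,\sigma^2(\tau_\infty))$ at both sample sizes. It also gives the required tightness. Applied to the full sample at index $\tau_b$, it gives $w_T=O_p(\sqrt{b/T})$.

**Step 3 (Conclusions).** The inequalities of Lemma 5 give the claim for $CI_\delta$.

The interval $CI^*_\delta$ covers when $\hat c^*_{\alpha/2}\le Z_T+\delta\zeta\le\hat c^*_{1-\alpha/2}$. Both the law of $Z_T+\delta\zeta$ and the smoothed $\hat F$ converge to $F*N(0,\delta^2)$, which is continuous. The last argument in Lemma 5 then gives exact limiting coverage.

Under the suppositions of part 2, $F$ itself is continuous, by Theorems 1(2) and 2. If $\psi'\gamma\ne0$, the suppositions follow from Theorem 1(3), from $\sigma(0)>0$ and from the continuity of $\sigma$.

Finally, the critical values are $O_p(1)$ and $D_T(\tau)=O_p(a(\tau))$. This gives part 3. ∎

## Appendix F. Proof of Theorem 5

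**Part 1.** The variable $Y_t$ is Cauchy with scale $q$. So A1, A2 and A6 hold with $\xi=1$ and $a(\tau)\sim q/(\pi\tau)$, where $\pi$ is now the usual constant. Finite dependence gives A3 and A4.

Given $U_0\le\tau$, with probability tending to one exactly one of the $q$ innovations in $Y_0$ is large, and each is equally likely to be that one. Then $U_j/U_0\to_p1$ if $Y_j$ contains this innovation, and $U_j/\tau\to_p\infty$ otherwise. This gives A5.

Consider a sample of size $n$, and let $e_{t^*}$ be the smallest innovation entering it. The two smallest innovations, divided by $n$, converge in law to $-1/(\pi\Gamma_1)$ and $-1/(\pi\Gamma_2)$, where $\Gamma_1<\Gamma_2$ are unit-rate Poisson arrivals. With probability tending to one, $1\le t^*\le n-q+1$, and no two innovations within distance $q$ both exceed $n^{2/3}$ in absolute value. It follows that, with probability tending to one, the $q$ smallest responses are $Y_{t^*},\dots,Y_{t^*+q-1}$.

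Given $t^*$ and $e_{t^*}$, the other innovations are i.i.d. Cauchy conditioned to exceed $e_{t^*}$. So the differences $Y_{t^*+j}-e_{t^*}$, $0\le j<q$, converge jointly in law to $q$ finite and almost surely distinct variables.

The two regression quantiles are the order statistics of ranks $\lceil k\rceil<\lceil mk\rceil\le q$. Therefore $D_n(k/n)$ converges in law to a variable with values in $(0,\infty)$, whereas
$$n^{-1}\{\hat\beta_n(k/n)-\beta(k/n)\}\to_d\frac{q}{\pi k}-\frac1{\pi\Gamma_1}.$$
The same limit holds with $mk$ in place of $k$. In particular $|Z_T|/T$ is bounded away from zero in probability.

By Lemma 4, $|\hat\beta_T(\tau_b)-\beta(\tau_b)|\le b$ with probability tending to one. On that event, the $|\hat Z_i|/b$ are bounded by identically distributed variables that form a tight sequence. By Markov's inequality, the critical values are $O_p(b)=o_p(T)$. So the coverage tends to zero.

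**Part 2.** Choose sample sizes $T_j$, with subsample sizes $b_j$, growing so fast that $j/T_j$ decreases, $b_j/(jT_{j-1})\to\infty$ and $T_j/(jb_j)\to\infty$. Let
$$A=\bigcup_j\big(1/(jT_j),\ j/T_j\big).$$
Let $V_t$ be i.i.d. uniform. Put $V^*_t=\min(V_t,V_{t-1})$ if $V_{t-1}\in A$, and $V_t^*=V_t$ otherwise. Its distribution function is
$$F^*(y)=1-(1-y)\{1-\mathrm{Leb}(A\cap[0,y])\}.$$
Set $Y_t=F^*(V_t^*)$. This process is 1-dependent with uniform marginals, so A1–A4 and A6 hold with $\beta(\tau)=a(\tau)=\tau$.

By construction, $F^*(y)\sim2y$ for $y$ of order $1/T_j$, and $F^*(y)\sim y$ for $y$ of order $1/b_j$. Also $\min_{t\le n}V_t^*=\min_{t\le n}V_t$ with probability tending to one. Hence, for every $u>0$,
$$P\Big(\min_{t\le T_j}Y_t\le u/T_j\Big)\to1-e^{-u/2},\qquad P\Big(\min_{t\le b_j}Y_t\le u/b_j\Big)\to1-e^{-u}.$$

For $k<1$, the estimator $\hat\beta_n(k/n)$ is the sample minimum. The first limit therefore proves the first claim.

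By Lemma 4, $\hat\beta_T(\tau_b)/\tau_b\to_p1$. So with probability tending to one, the subsample frequency lies between the fractions of blocks whose minimum is at most $(1-\varepsilon)\tau_b$ and at most $(1+\varepsilon)\tau_b$. By the variance bound in the proof of Lemma 5, these fractions converge in probability to $1-e^{-(1\mp\varepsilon)k}$. Let $\varepsilon\downarrow0$. ∎
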